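# Low-rank sums of squares on scrolls and curves: sharp ranks for a benign landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive semidefinite $m\times m$ matrix of real univariate polynomials factors as $UU^T$ with $m+1$ columns. We study the nonconvex problem obtained by optimizing over $U$. Blekherman, Sinn, Velasco and Zhang found spurious local minima on the boundary of the cone and left the interior open. We prove that the interior contains no spurious second-order points. For all targets outside a set of codimension three, there are none on the boundary either. As a consequence, the Burer–Monteiro factorization of a generic block Hankel semidefinite program is benign at rank $m+1$, for any number of constraints. We also find the exact rank needed for worst-case targets. Finally, on a smooth curve of genus $g$, rank $g+2$ is benign for every target, and this bound is sharp. The starting point is the neutrality of the kernel of a singular block Hankel matrix, as used by Bolotnikov for the degenerate Hamburger moment problem.

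## 1. Introduction

### The problem

Let $R_1,R_2$ be finite-dimensional real vector spaces with a symmetric bilinear product $R_1\times R_1\to R_2$ whose image spans $R_2$. For $U=(u_1,\dots,u_k)$ and $V=(v_1,\dots,v_k)$ in $R_1^k$, put
$$U\cdot V=\sum_j u_j\cdot v_j,\qquad \sigma(U)=U\cdot U .$$
Let $\Sigma\subset R_2$ be the cone of all sums of squares.

To minimize a convex $C^2$ function $\varphi:R_2\to\mathbb R$ over $\Sigma$, the Burer–Monteiro method [6] minimizes $\varphi(\sigma(U))$ over $R_1^k$. The basic case is
$$\min_{U\in R_1^k}\ \|\sigma(U)-P\|^2, \tag{LS}$$
where $P\in R_2$ is the *target* and the norm comes from an arbitrary fixed inner product.

A *second-order point* is a point with zero gradient and positive semidefinite Hessian. It is *spurious* if $\sigma(U)$ does not minimize $\varphi$ on $\Sigma$. A second-order point that is not spurious is a global minimizer.

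Our main case is that of rational normal scrolls. Fix $d_1\ge\dots\ge d_m\ge0$ and let
$$R_1=\{v\in\mathbb R[t]^m:\deg v_i\le d_i\},\qquad R_2=\{Q=Q^T\in\mathbb R[t]^{m\times m}:\deg Q_{ij}\le d_i+d_j\},$$
with $v\cdot w=\frac12(vw^T+wv^T)$. Then $U$ is an $m\times k$ polynomial matrix and $\sigma(U)=UU^T$. The cone $\Sigma$ consists of the $Q\in R_2$ that are positive semidefinite on $\mathbb R$, and each such $Q$ is a sum of $m+1$ squares [1]. Write $n=\dim R_1$ and $N=\dim R_2$.

### Previous results

Legat, Yuan and Parrilo [9] proved that for $m=1$ and $k\ge2$, problem (LS) has no spurious second-order points.

Blekherman, Sinn, Velasco and Zhang [2] studied the problem on projective varieties. To my knowledge theirs are the best results beyond $m=1$:

- On a smooth variety $X$ of minimal degree, with $k=\dim X+1$, spurious second-order points exist exactly when the dimension and codimension both exceed one. On scrolls there are spurious local minima with $\sigma(U)\in\partial\Sigma$.
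- For $m=2$ and $k=3$, there is no spurious local minimum at which $\sigma(U)$ is interior and defines a reduced subscheme.
- On smooth varieties, for $k$ above an explicit algebraic invariant, the interior values $\sigma(U)$ of spurious points form a set of codimension at least two. This bounds the values $\sigma(U)$, not the targets.
- For plane cubics they give numerical evidence that $k=3$ works.

Their Table 1 classifies spurious points on varieties of minimal degree, with two entries left open: **do scrolls have spurious local minima, or spurious second-order points, in the interior of $\Sigma$?**

For a general semidefinite program with $p$ constraints, Boumal, Voroninski and Bandeira [5] and Cifuentes [7] exclude spurious points for a generic, unstructured cost matrix when $k(k+1)/2>p$. Waldspurger and Waters [10] showed that this is essentially optimal in general. For $d_i=d$ and $p$ comparable to $N$, it requires $k$ of order $m\sqrt d$.

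### New results

Theorems 1–4 concern scrolls.

**Theorem 1 (interior).** *Let $k\ge m+1$ and let $\varphi$ be convex and $C^2$. No second-order point with $\det(UU^T)\not\equiv0$ is spurious. In particular, there is no spurious second-order point or local minimum with $\sigma(U)\in\operatorname{int}\Sigma$.*

This settles both open entries of [2, Table 1], in all dimensions and degrees.

**Theorem 2 (generic targets).** *Let $k\ge m+1$. The targets $P$ for which* (LS) *has any spurious second-order point form a semialgebraic set of codimension at least $k-m+2\ge3$.*

The rank $m+1$ is optimal when $d_1\ge1$. Indeed, for $k\le m$ the polynomial $\det(UU^T)$ is a square, whereas $\det P$ is not a square for almost every $P\in\Sigma$.

Next take finitely many scroll cones $\Sigma^{(i)}\subset R_2^{(i)}$, with matrix sizes $m_i$ and arbitrary degrees. Put $\mathcal R=\bigoplus_i R_2^{(i)}$. Fix a surjective linear map $\mathcal A:\mathcal R\to\mathbb R^p$ and a convex $C^2$ function $\varphi$ on $\mathcal R$, possibly zero. Consider
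$$\min\Big\{\varphi(Q)+c(Q):\ \mathcal AQ=b,\ \ Q\in\prod_i\Sigma^{(i)}\Big\}. \tag{CP}$$
Factor $Q=\sigma(U):=(U_iU_i^T)_i$, where $U_i$ has $k_i$ columns. A second-order point is now a feasible $U$ that has a multiplier for which the Lagrangian is stationary and its Hessian is positive semidefinite on the kernel of the constraint Jacobian.

**Theorem 3 (constraints).** *Let $k_i\ge m_i+1$ for all $i$. For almost every $(b,c)\in\mathbb R^p\times\mathcal R^*$, every local minimizer of the factored problem is a second-order point, and every second-order point gives a solution of* (CP).

With one cone, equal degrees and $\varphi=0$, (CP) is the semidefinite program
$$\min\{\operatorname{tr}CX:\ \operatorname{tr}A_jX=b_j,\ X\succeq0\},$$
in which $C$ and the $A_j$ are block Hankel with symmetric $m\times m$ blocks. The cost is generic within the Hankel class. The rank $m+1$ depends on neither $p$ nor the number of blocks.

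**Theorem 4 (worst case).** *Let $m\ge2$ and $d_1\ge1$. If $k\ge n-d_m$, there are no spurious second-order points for any convex $C^2$ function $\varphi$. If $1\le k<n-d_m$, then for every inner product there is a target for which* (LS) *has a spurious local minimum.*

**Theorem 5 (curves).** *Let $C$ be a smooth, geometrically irreducible, projective real curve of genus $g$, and let $M$ be a line bundle on $C$. Let $R_1=H^0(M)$, and let $R_2\subset H^0(M^2)$ be the span of the products. If $k\ge g+2$, there are no spurious second-order points for any convex $C^2$ function $\varphi$. For every $g\ge1$ there are $C$ and $M$ for which this fails at $k=g+1$.*

Genus zero is the theorem of [9]. Genus one shows that rank three is benign on smooth plane cubics, for forms of every even degree.

All five theorems concern exact second-order points. No running-time bound is claimed.

### Method

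At a stationary point, the derivative of $\varphi$ is a block Hankel matrix whose kernel contains the columns of $U$. It therefore defines a degenerate truncated moment problem.

For such problems Bolotnikov [4, proof of Theorem 4.6], following Potapov and Dubovoj, deduces from the Hankel Lyapunov identity that the kernel data are $J$-neutral. These data fix the Stieltjes transform of every solution in the corresponding directions. Neutrality does not require positivity, so we can use it for a Hankel matrix whose positivity is still to be proved.

When $U$ has full row rank, neutrality yields a rational Stieltjes transform (Lemma 8). Skew-symmetric rational matrices then supply enough test directions for the Hessian to force positivity.

## 2. Critical pairs

For $L\in R_2^*$ put $B_L(v,w)=L(v\cdot w)$, and let $\ker B_L$ be the radical of this form. A *syzygy* of $U$ is a $V\in R_1^k$ with $U\cdot V=0$. Call $(U,L)$ a *critical pair* if the following hold.

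- **(C1)** Every $u_j$ lies in $\ker B_L$.
- **(C2)** $L(V\cdot V)\ge0$ for every syzygy $V$.
- **(C3)** If $V$ is a syzygy with $L(V\cdot V)=0$, then every $v_j$ lies in $\ker B_L$.

These conditions appear in [2, Theorem 1.4]. They are unchanged if $U$ is multiplied on the right by a constant orthogonal matrix. Call a critical pair *bad* if $B_L$ is not positive semidefinite. The next lemma is standard.

**Lemma 6.**

(a) *If $U$ is a second-order point and $L=d\varphi(\sigma(U))$, then $(U,L)$ is critical. If $U$ is spurious, the pair is bad.*

(b) *In a bad pair, $u_1,\dots,u_k$ are linearly independent over $\mathbb R$.*

*Proof.* (a) Put $Q=\sigma(U)$. Then
$$\varphi(\sigma(U+sV))=\varphi(Q)+2sL(U\cdot V)+s^2q(V,V)+o(s^2),$$
where
$$q(V,W)=L(V\cdot W)+2\,d^2\varphi(Q)(U\cdot V,\,U\cdot W). \tag{1}$$
This gives (C1) and (C2). A syzygy $V$ with $L(V\cdot V)=0$ is a null vector of the semidefinite form $q$. Hence $0=q(V,W)=L(V\cdot W)$ for all $W$, which is (C3).

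By (C1), $L(Q)=0$. If $B_L\succeq0$, convexity gives $\varphi(Q')\ge\varphi(Q)+L(Q')\ge\varphi(Q)$ for all $Q'\in\Sigma$.

(b) Suppose $\sum a_ju_j=0$ with $0\ne a\in\mathbb R^k$. Then $(a_jv)_j$ is a syzygy for every $v$, and (C2) gives $B_L(v,v)\ge0$. ∎

The following lemma converts (C2) and (C3) into positivity.

**Lemma 7.** *Let $\Lambda$ be a commutative real algebra, and let $\nu_1,\dots,\nu_k\in\Lambda$ generate the unit ideal. Let $\beta$ be a symmetric real bilinear form on a $\Lambda$-module $T$ such that $\beta(ax,y)=\beta(x,ay)$ for $a\in\Lambda$ and $\dim T/\ker\beta<\infty$. Suppose that*
$$\sum_j\beta(\nu_jx,\nu_jx)\ge0\quad\text{for all }x\in T,$$
*with equality only if every $\nu_jx$ lies in $\ker\beta$. Then $\beta\succeq0$.*

*Proof.* The radical is a submodule, so we may pass to the quotient and assume it is zero. Since the $\nu_j$ generate the unit ideal, $\nu_jx=0$ for all $j$ implies $x=0$.

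Put $\pi=\sum\nu_j^2$. By hypothesis, $\langle x,y\rangle=\beta(\pi x,y)$ is an inner product, and each $\nu_j$ is self-adjoint for it. Hence $\pi$ acts as a positive definite self-adjoint operator. So $\beta(x,x)=\langle\pi^{-1}x,x\rangle\ge0$. ∎

## 3. Singular block Hankel forms and the proof of Theorem 1

For scrolls, $R_1=H^0(E)$ and $R_2=H^0(\operatorname{Sym}^2E)$, where $E=\bigoplus\mathcal O(d_i)$ on $\mathbb P^1_{\mathbb R}$.

Every vector bundle on $\mathbb P^1_{\mathbb R}$ splits as $\bigoplus\mathcal O(f_i)$. Call it *nonnegative* if all $f_i\ge0$. A bundle that is generated by global sections at the generic point is nonnegative. For nonnegative $F$ we have $H^1(F)=0$ and $h^0(F)=\deg F+\operatorname{rk}F$. Results about $E$ apply to every nonnegative bundle.

Write $\langle U\rangle\subset E$ for the subsheaf generated by the columns of $U$. It is a vector bundle, and its rank is the rank of $U$ over $\mathbb R(t)$.

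Suppose that $U$ has rank $m$. Regard its entries as binary forms. A real linear substitution of the two variables preserves all products, so we may assume that $U$ has rank $m$ at $t=\infty$. With $\Delta=\operatorname{diag}(t^{d_i})$, this means that $U_1=\Delta^{-1}U$ is bounded at infinity and $U_1(\infty)$ has rank $m$. Then
$$U^+=U_1^T(U_1U_1^T)^{-1}\Delta^{-1}$$
is rational, $UU^+=I$, and $U^+=O(1)\Delta^{-1}$. All $O$-estimates are entrywise as $t\to\infty$.

Write a rational matrix as $X=X_++X_-$, with $X_+$ polynomial and $X_-=O(t^{-1})$. If $UX$ is polynomial, then $UX_-=UX-UX_+$ is polynomial and equals $\Delta\,O(t^{-1})$. This proves:

> **(R)** If $UX$ is polynomial, the columns of $UX_-$ lie in $R_1$ and are congruent to those of $UX$ modulo $U\mathbb R[t]^k$.

Taking $X=U^+v$ for $v\in\mathbb R[t]^m$ gives
$$\mathbb R[t]^m=R_1+U\mathbb R[t]^k. \tag{2}$$
Let $\operatorname{res}$ denote the coefficient of $t^{-1}$ in the expansion at infinity.

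**Lemma 8.** *Let $U$ be as above, and let $L$ satisfy* (C1). *There is a symmetric rational matrix $Z$ such that $ZU$ is polynomial and*
$$B_L(v,w)=\operatorname{res}(v^TZw)\qquad(v,w\in R_1).$$

*Proof.* The number $B_L(t^ae_i,t^be_j)$ depends only on $i$, $j$ and $a+b$. Call it $s^{ij}_{a+b}$. Define the symmetric matrix $H$ by
$$H_{ij}=\sum_{l=0}^{d_i+d_j}s^{ij}_l\,t^{-l-1}.$$
Then $B_L(v,w)=\operatorname{res}(v^THw)$.

Condition (C1) says that the coefficients of $t^{-1},\dots,t^{-d_i-1}$ vanish in row $i$ of $HU$. Thus
$$HU=A+\Delta^{-1}O(t^{-2})$$
with $A$ polynomial. Since $U^THU$ is symmetric and $U^T=O(1)\Delta$, the polynomial matrix $U^TA-A^TU$ is $O(t^{-2})$. Hence
$$U^TA=A^TU.$$
This is the neutrality relation.

Put $Z=AU^+$. Then $Z^TU=(U^+)^TA^TU=(U^+)^TU^TA=A$. Multiplying on the right by $U^+$ gives $Z^T=Z$, and so $ZU=A$. Finally,
$$H-Z=(HU-A)U^+=\Delta^{-1}O(t^{-2})\Delta^{-1}.$$
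Therefore $\operatorname{res}\big(v^T(H-Z)w\big)=0$ for $v,w\in R_1$. ∎

Extend $B_L$ to $\mathbb R[t]^m$ by $\beta(v,w)=\operatorname{res}(v^TZw)$. The radical $K$ of $\beta$ is an $\mathbb R[t]$-submodule containing $U\mathbb R[t]^k$. By (2), it has finite codimension and
$$\ker B_L=K\cap R_1. \tag{3}$$

**Corollary 9.** *Let $U$ have rank $m$.*

(a) *If $L$ satisfies* (C1), *then $\ker B_L=H^0(E_0)$ for a subsheaf $E_0$ with $\langle U\rangle\subset E_0\subset E$.*

(b) *If $w\in H^0(\langle U\rangle)$ and $v\in R_1$, then $w\cdot v\in\sum_ju_j\cdot R_1$.*

*Proof.* For (a), let $E_0$ be given by $K$ on the affine line and by $E$ near infinity, and use (3). For (b), a functional that vanishes on $\sum_j u_j\cdot R_1$ satisfies (C1). By (a) it vanishes on $w\cdot v$. ∎

**Proposition 10.** *If $(U,L)$ is critical, $U$ has rank $m$, and $k\ge m+1$, then $B_L\succeq0$.*

*Proof.* Since $k>m$, there is $\nu\in\mathbb R[t]^k$ with $U\nu=0$ and $\gcd(\nu_1,\dots,\nu_k)=1$. Given $v\in\mathbb R[t]^m$, set
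$$X=(U^+v)\nu^T-\nu(U^+v)^T,\qquad V=UX_- .$$
The matrix $UX=v\nu^T$ is polynomial. By (R), $V\in R_1^k$, and its $j$-th column is congruent to $\nu_jv$ modulo $K$.

Since $X$ is skew-symmetric, so are $X_-$ and $VU^T=UX_-U^T$. Thus $V$ is a syzygy, and (C2) gives
$$\sum_j\beta(\nu_jv,\nu_jv)=L(V\cdot V)\ge0 .$$
If equality holds, (C3) and (3) give $\nu_jv\in K$ for every $j$. Lemma 7, with $\Lambda=\mathbb R[t]$ and $T=\mathbb R[t]^m$, gives $\beta\succeq0$. ∎

**Proof of Theorem 1.** If $\det(UU^T)\not\equiv0$, then $U$ has rank $m$. Apply Lemma 6 and Proposition 10. If $Q\in\operatorname{int}\Sigma$, then $Q-\varepsilon I\in\Sigma$ for some $\varepsilon>0$, so $\det Q\not\equiv0$. ∎

## 4. The boundary and the proof of Theorem 2

Throughout this section $k\ge m+1$. Let $(U,L)$ be a bad pair. By Lemma 6 and Proposition 10, the rank $\rho$ of $U$ satisfies $1\le\rho\le m-1\le k-2$.

Put $F'=\langle U\rangle$. Let $F\subset E$ be its saturation, that is, the subbundle of rank $\rho$ containing $F'$. Let $\Gamma:E\to G=E/F$ be the quotient map. The bundles $F'$, $F$ and $G$ are nonnegative.

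The key point is that $\ker B_L$ contains the columns of every factorization of $\sigma(U)$.

**Proposition 11.** *Let $(U,L)$ be a bad pair and let $\sigma(W)=\sigma(U)$. Then $H^0(\langle W\rangle)\subset\ker B_L$.*

*Proof.* Restricting $L$ to $H^0(\operatorname{Sym}^2F)$ gives a critical pair for the bundle $F$, in which $U$ has full rank. By Proposition 10, $B_L$ is positive semidefinite on $H^0(F)$. By Corollary 9(a), the radical of this restricted form is $H^0(F_0)$ for a subsheaf $F'\subset F_0\subset F$. We first show that
$$H^0(F_0)\subset\ker B_L. \tag{4}$$

For $z\in\mathbb P^1(\mathbb C)$, evaluation of $U$ gives a surjection from $\mathbb C^k$ onto the fibre of $F'$ at $z$. Its row space has dimension $\rho$. The union of these row spaces is a cone of dimension at most $\rho+1<k$, so it misses some real unit vector $a$. Then $a^\perp$ still surjects onto every fibre. Multiplying $U$ by an orthogonal matrix with last column $a$, we may assume that $u_1,\dots,u_{k-1}$ already generate $F'$.

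Let $v\in H^0(F_0)$. Apply Corollary 9(b) to the nonnegative bundle $F_0$, the tuple $(u_1,\dots,u_{k-1})$, and $w=u_k$. It gives $v_1,\dots,v_{k-1}\in H^0(F_0)$ with
$$u_k\cdot v+\sum_{j<k}u_j\cdot v_j=0 .$$
The syzygy $V=(v_1,\dots,v_{k-1},v)$ has all its entries in $H^0(F_0)$, so $L(V\cdot V)=0$. By (C3), $v\in\ker B_L$. This proves (4).

Now $(\Gamma W)(\Gamma W)^T=\Gamma UU^T\Gamma^T=0$. Since the matrices are real, $\Gamma W=0$, so every $w_j$ lies in $H^0(F)$. Also
$$\sum_jB_L(w_j,w_j)=L(\sigma(U))=0.$$
Semidefiniteness on $H^0(F)$ gives $w_j\in H^0(F_0)$. Hence $\langle W\rangle\subset F_0$, and (4) finishes the proof. ∎

We use the following standard facts [3]. Sets defined by first-order formulas over $\mathbb R$ are semialgebraic. A semialgebraic surjection has a semialgebraic section. A semialgebraic map is smooth on each piece of some finite partition of its domain into smooth semialgebraic manifolds.

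**Proposition 12.** *The semialgebraic set*
$$\mathfrak B=\{(\sigma(U),L):(U,L)\text{ is a bad pair}\}\subset R_2\times R_2^*$$
*has dimension at most $N-(k-m+2)$.*

*Proof.* For each $Q$ in the projection of $\mathfrak B$ to $R_2$, choose a $U$ that belongs to a bad pair and has $\sigma(U)=Q$. Write
$$U=\Theta U',$$
where $\Theta:\bigoplus_{i=1}^\rho\mathcal O(f_i)\to E$ is an isomorphism onto the subbundle $F$ attached to $U$. Equivalently, $\Theta$ is injective on every complex fibre and $U'$ has rank $\rho$.

There are finitely many splitting types $(f_i)$, since $f_i\ge0$ and $\sum(f_i+1)\le n$. So the choices can be made semialgebraically. Partition the projection into finitely many semialgebraic manifolds $Y$ on which the type is constant and $\Theta,U'$ depend smoothly on $Q$.

Fix $Q\in Y$, with its chosen $U$ and the associated $F',F,G,\Gamma$. Let $T$ be the tangent space of $Y$ at $Q$, and put
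$$\mathcal I=\operatorname{span}\{w\cdot v:\ w\in H^0(F'),\ v\in R_1\}.$$
Apply Proposition 11 to an arbitrary bad pair over $Q$, taking for $W$ the chosen $U$. It shows that the whole fibre $\mathfrak B_Q$ annihilates $\mathcal I$. Hence
$$\dim\mathfrak B_Q\le N-\dim\mathcal I. \tag{5}$$

Every $\dot Q\in T$ has the form $\dot UU^T+U\dot U^T$, so $T\subset\mathcal I$. We compare the two spaces using left multiplication by $\Gamma$.

Since $\Gamma\Theta=0$, we have $\Gamma\dot Q=(\Gamma\dot\Theta)U'U^T$, where $\Gamma\dot\Theta\in\operatorname{Hom}(\bigoplus\mathcal O(f_i),G)$. The $u_j$ are linearly independent, so $h^0(F)\ge k>\rho$ and some $f_i$ is positive. As $G$ is nonnegative of rank $m-\rho$,
$$\dim\Gamma T\le\sum_ih^0(G(-f_i))\le\rho\,h^0(G)-(m-\rho).$$

On the other hand, $\Gamma(w\cdot v)=\frac12(\Gamma v)w^T$ for $w\in H^0(F')$. The map $\Gamma:R_1\to H^0(G)$ is onto because $H^1(F)=0$. The multiplication map $H^0(G)\otimes H^0(F')\to H^0(G\otimes F')$ is onto because both bundles are nonnegative. Thus $\Gamma\mathcal I$ is the subspace $H^0(G\otimes F')$ of $H^0(G\otimes E)$, and
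$$\dim\Gamma\mathcal I=\rho\,h^0(G)+(m-\rho)\deg F'.$$

Finally, $\deg F'=h^0(F')-\rho\ge k-\rho$. Therefore
$$\dim\mathcal I-\dim T\ \ge\ \dim\Gamma\mathcal I-\dim\Gamma T\ \ge\ (m-\rho)(k-\rho+1)\ \ge\ k-m+2 .$$
With (5), this gives $\dim Y+\dim\mathfrak B_Q\le N-(k-m+2)$ for every $Q\in Y$. ∎

**Proof of Theorem 2.** The set of targets in question is first-order definable. Identify $R_2^*$ with $R_2$ by the inner product. If $U$ is spurious for $P$, then $(Q,L)\in\mathfrak B$ for $Q=\sigma(U)$ and $L=2(Q-P)$. So $P$ lies in the image of $\mathfrak B$ under the linear map $(Q,L)\mapsto Q-L/2$. Apply Proposition 12. ∎

## 5. Proof of Theorem 3

**Lemma 13.** *The set $\mathfrak L=\{(\sigma(U),L):(U,L)\text{ satisfies (C1)}\}$ has dimension at most $N$.*

*Proof.* Choose $U$ semialgebraically as a function of $(Q,L)\in\mathfrak L$, and partition $\mathfrak L$ into manifolds on which this choice is smooth. On each piece the one-form $L(dQ)=2L(U\cdot dU)$ vanishes. So does its exterior derivative $\sum_i dL_i\wedge dQ_i$. Each piece is therefore isotropic in the $2N$-dimensional symplectic space $R_2\times R_2^*$. ∎

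From now on in this section, products are taken blockwise and $N=\dim\mathcal R$. Under constraints the Hessian is semidefinite only on a subspace, so (C3) is not automatic. We show that it holds for generic $b$.

**Choice of $b$.** Partition the algebraic set
$$\mathcal Z=\{(U,L):L(U\cdot W)=0\text{ for all }W\}$$
into finitely many smooth manifolds. By Sard's theorem, almost every $b$ is a regular value of $(U,L)\mapsto\mathcal A\sigma(U)$ on every piece. Fix such a $b$.

Since $(U,0)\in\mathcal Z$ for every $U$, the constraint Jacobian is onto at every feasible $U$. Hence local minimizers are second-order points.

**Second-order points give critical pairs.** Let $U$ be a second-order point with multiplier $y$. Put $Q=\sigma(U)$ and
$$L=d\varphi(Q)+c-\mathcal A^*y .$$
Then $(U,L)\in\mathcal Z$, and the form $q$ of (1) is positive semidefinite on
$$\mathcal T=\{W:\mathcal A(U\cdot W)=0\}.$$
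All syzygies lie in $\mathcal T$, so (C1) and (C2) hold.

Let $V$ be a syzygy with $L(V\cdot V)=0$. Then $L(V\cdot W)=q(V,W)=0$ for all $W\in\mathcal T$. So there is $z\in\mathbb R^p$ with
$$L(V\cdot W)=z^T\mathcal A(U\cdot W)\quad\text{for all }W.$$
By regularity of $b$, the piece of $\mathcal Z$ through $(U,L)$ has a tangent vector $(\dot U,\dot L)$ with $\mathcal A(U\cdot\dot U)=z$. Differentiate the equation $L(U\cdot V)=0$ along this vector, keeping $V$ fixed. Since $U\cdot V=0$ at the given point,
$$0=\dot L(U\cdot V)+L(\dot U\cdot V)=z^Tz .$$
Thus $z=0$, which is (C3). Taking $V$ supported in one block shows that every $(U_i,L_i)$ is a critical pair.

**Dimension count.** If all $B_{L_i}\succeq0$, then for every feasible $Q'$ convexity gives
$$(\varphi+c)(Q')-(\varphi+c)(Q)\ge L(Q'-Q)=L(Q')\ge0 .$$
So if $Q$ is not optimal, then $(Q,L)$ lies in
$$\bigcup_i\Big(\mathfrak B^{(i)}\times\prod_{j\ne i}\mathfrak L^{(j)}\Big).$$
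By Proposition 12 and Lemma 13, this set has dimension at most $N-3$. Moreover,
$$(b,c)=\big(\mathcal AQ,\ L+\mathcal A^*y-d\varphi(Q)\big).$$
Hence $(b,c)$ lies in a fixed $C^1$ image of a semialgebraic set of dimension at most $N+p-3$. This image has measure zero in $\mathbb R^p\times\mathcal R^*$. ∎

## 6. Proof of Theorem 4

**Large $k$.** Suppose $k\ge n-d_m=m+d_1+\dots+d_{m-1}$. Then $k\ge m+1$. If a bad pair existed, Section 4 would give a subbundle $F$ with $h^0(F)\ge k$ and a nonzero quotient $G=E/F$.

Each line bundle summand of $G$ receives a nonzero map from some $\mathcal O(d_i)$, so it has degree at least $d_m$. Therefore
$$k\le h^0(F)=n-h^0(G)\le n-d_m-1,$$
a contradiction.

**Small $k$.** Examples with $k=m+1$ appear in [2]. In general, for $1\le k\le n-d_m-1$, choose $U=\binom{U_0}{0}$ with zero last row and with columns linearly independent over $\mathbb R$. Put
$$h(t)=\prod_{a=1}^{d_m}(t-a),\qquad \ell_\varepsilon(f)=\sum_{a=1}^{d_m}f(a)-\varepsilon f(0).$$
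Choose a Euclidean norm $|\cdot|$ on the off-diagonal part of the last column such that $|(Q_{im})_{i<m}|\le\|Q\|$ for all $Q\in R_2$.

For rows $y$ of $k$ polynomials of degree at most $d_m$, consider the quadratic form
$$y\mapsto 2\ell_\varepsilon(yy^T)+|Wy^T|^2. \tag{6}$$
It is positive definite at $\varepsilon=0$, $W=U_0$. Indeed, both terms are then nonnegative. The first vanishes only if $y=h\,a^T$ with $a\in\mathbb R^k$, and the second then forces $a=0$. So we can fix $\varepsilon>0$ such that (6) is positive definite for all $W$ near $U_0$.

Define $P$ by $\langle\sigma(U)-P,Q\rangle=\ell_\varepsilon(Q_{mm})$ for all $Q\in R_2$. For $\tilde U=\binom Wy$ near $U$,
$$\|\sigma(\tilde U)-P\|^2-\|\sigma(U)-P\|^2=2\ell_\varepsilon(yy^T)+\|\sigma(\tilde U)-\sigma(U)\|^2 .$$
The right side is at least the value of (6), so $U$ is a local minimum.

Since $\ell_\varepsilon(h^2)<0$, adding a small positive multiple of $h^2e_me_m^T\in\Sigma$ to $\sigma(U)$ lowers the objective. Thus $U$ is spurious. ∎

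## 7. Proof of Theorem 5

Let $k\ge g+2$, and suppose that $(U,L)$ is a bad pair. The $u_j$ are linearly independent by Lemma 6. Let $D$ be their base divisor and put $M'=M(-D)$. There is an exact sequence of vector bundles
$$0\to S\to\mathcal O^k\xrightarrow{\,U\,}M'\to0. \tag{7}$$
Write $\omega$ for the canonical bundle. We have $H^1(M')=0$, since otherwise $M'$ would embed in $\omega$ and $k\le h^0(M')\le g$.

**Step 1: $H^1(S\otimes M')=0$.** By (7), it suffices to show that $U:H^0(M')^k\to H^0(M'^2)$ is onto. This is a case of Green's $H^0$-lemma [8, Theorem 4.e.1]. We include a proof, working over $\mathbb C$.

By Serre duality, a functional that annihilates the image is the class of an extension
$$0\to\omega\otimes M'^{-1}\to\mathcal W\to M'\to0$$
in which all the $u_j$ lift to $\mathcal W$. Let $\mathcal W'\subset\mathcal W$ be the subsheaf generated by chosen lifts.

Suppose $\mathcal W'$ has rank two. A general section of this globally generated bundle vanishes nowhere, which gives
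$$0\to\mathcal O\to\mathcal W'\to\det\mathcal W'\to0.$$
Since $\det\mathcal W'\subset\det\mathcal W=\omega$, we get $k\le h^0(\mathcal W')\le1+g$, a contradiction.

So $\mathcal W'$ has rank one, which is the analogue of neutrality in Lemma 8. It surjects onto $M'$, hence maps isomorphically to $M'$. The extension splits, and the functional is zero.

**Step 2: $L$ is supported on $D$.** Apply Step 1 to
$$0\to S\otimes M'\to S\otimes M\to(S\otimes M)|_D\to0.$$
It gives $H^1(S\otimes M)=0$ and shows that
$$H^0(S\otimes M)\to H^0\big((S\otimes M)|_D\big)\quad\text{is onto.} \tag{8}$$
Now tensor (7) with $M$. The syzygies of $U$ are the elements of $H^0(S\otimes M)$, and
$$\sum_ju_jR_1=H^0(M^2(-D)).$$
By (C1), $L$ vanishes on this space. If $D=0$, then $L=0$ and the pair is not bad. So assume $D\ne0$.

Put $\Lambda=H^0(\mathcal O_D)$ and trivialize $M|_D$. The restriction map $R_1\to\Lambda$, $v\mapsto\bar v$, is onto because $H^1(M')=0$. There is a functional $\lambda\in\Lambda^*$ with
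$$B_L(v,w)=\beta(\bar v,\bar w),\qquad\text{where }\beta(x,y)=\lambda(xy).$$

**Step 3: positivity.** The module $S|_D$ is a free direct summand of $\Lambda^k$ of rank $k-1\ge1$. Let $\nu$ be one of its basis vectors. The coordinates of $\nu$ generate the unit ideal.

By (8), for each $x\in\Lambda$ there is a syzygy $V$ with $\bar v_j=\nu_jx$ for all $j$. Condition (C2) gives $\sum_j\beta(\nu_jx,\nu_jx)\ge0$. If equality holds, then (C3) and the surjectivity of restriction give $\nu_jx\in\ker\beta$ for all $j$. Lemma 7 yields $\beta\succeq0$. Hence $B_L\succeq0$, a contradiction.

**Sharpness.** Let $g\ge1$. Let $C$ be the smooth model of $y^2=h(t)$, with $h$ real and squarefree of degree $2g+1$, and let $M=\mathcal O((2g+1)\infty)$. Then $R_1$ has basis $1,t,\dots,t^g,y$. The products
$$t^a\ \ (0\le a\le2g),\qquad t^ay\ \ (0\le a\le g),\qquad y^2$$
have distinct pole orders at infinity, so they form a basis of $R_2$.

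Thus $(R_1,R_2)$, with its product, is isomorphic to the scroll pair with $(d_1,d_2)=(g,0)$. For that pair $n-d_m=g+2$, so Theorem 4 gives a spurious local minimum at $k=g+1$. ∎

## References

1. G. Blekherman, D. Plaumann, R. Sinn, C. Vinzant, *Low-rank sum-of-squares representations on varieties of minimal degree*, Int. Math. Res. Not. (2019).
2. G. Blekherman, R. Sinn, M. Velasco, S. Zhang, *Spurious local minima in nonconvex sum-of-squares optimization*, arXiv:2411.02208.
3. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
4. V. Bolotnikov, *On degenerate Hamburger moment problem and extensions of positive semidefinite Hankel block matrices*, corrected version, arXiv, December 2008.
5. N. Boumal, V. Voroninski, A. S. Bandeira, *Deterministic guarantees for Burer–Monteiro factorizations of smooth semidefinite programs*, Comm. Pure Appl. Math. 73 (2020); arXiv:1804.02008.
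6. S. Burer, R. D. C. Monteiro, *A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization*, Math. Program. 95 (2003).
7. D. Cifuentes, *On the Burer–Monteiro method for general semidefinite programs*, Optim. Lett. 15 (2021); arXiv:1904.07147.
8. M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. 19 (1984).
9. B. Legat, C. Yuan, P. A. Parrilo, *Low-rank univariate sum of squares has no spurious local minima*, SIAM J. Optim. 33 (2023); arXiv:2205.11466.
10. I. Waldspurger, A. Waters, *Rank optimality for the Burer–Monteiro factorization*, SIAM J. Optim. 30 (2020); arXiv:1812.03046.
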